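# A short proof of the Calderón–Zygmund estimate for the fractional Lamé system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mengesha, Schikorra, Seesanea and Yeepo proved interior $H^{t,q}$ estimates for a strongly coupled nonlocal system whose coefficient is Hölder continuous and positive on the diagonal. We give a short proof of their full theorem using only textbook harmonic analysis. A dyadic square function bounds the bilinear form by the sup norm of the coefficient, after which one can freeze the coefficient as for a differential equation. The proof also shows that continuity at the diagonal is enough.

## 1. Introduction

Let $n\ge1$ and $0<s<1$. Write
$$\delta_hu(x)=u(x+h)-u(x),\qquad \theta=h/|h|,\qquad D^a=(-\Delta)^{a/2}.$$
For a bounded measurable $A:\mathbb R^n\times\mathbb R^n\to\mathbb R$ and vector fields $u,\varphi:\mathbb R^n\to\mathbb R^n$, put
$$E_A(u,\varphi)=\iint A(x,x+h)\,\big(\theta\cdot\delta_hu(x)\big)\big(\theta\cdot\delta_h\varphi(x)\big)\,\frac{dx\,dh}{|h|^{n+2s}}.$$
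This is the form $\langle\mathcal L^s_Au,\varphi\rangle$ of [MSSY], which comes from linearized peridynamics.

Let $\Omega'\Subset\Omega$ be bounded open sets, $2\le q<\infty$, and $f_1,f_2\in L^q(\Omega)\cap L^2(\mathbb R^n)$. We consider solutions $u\in H^s(\mathbb R^n;\mathbb R^n)$ of
$$E_A(u,\psi)=\int f_1\cdot D^{2s-t}\psi+\int f_2\cdot\psi\qquad\text{for all }\psi\in C_c^\infty(\Omega;\mathbb R^n).\tag{1}$$
The estimate in question is
$$\|D^tu\|_{L^q(\Omega')}\le CN,\qquad N:=\|u\|_{H^s(\mathbb R^n)}+\sum_{i=1}^2\big(\|f_i\|_{L^q(\Omega)}+\|f_i\|_{L^2(\mathbb R^n)}\big).\tag{2}$$

**Theorem A** ([MSSY, Theorem 1.1]). *Let $s\le t<\min\{2s,1\}$, $\alpha\in(0,1)$ and $\lambda,\Lambda>0$. Suppose that $A$ is symmetric and that*
$$|A|\le1/\lambda,\qquad \inf_xA(x,x)>\lambda,\qquad \sup_z|A(z,x)-A(z,y)|\le\Lambda|x-y|^\alpha.$$
*Then every solution of (1) has $D^tu\in L^q_{\rm loc}(\Omega)$, and (2) holds with $C=C(n,s,t,q,\alpha,\lambda,\Lambda,\Omega,\Omega')$.*

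The coefficient may be negative off the diagonal.

### Previous work

The only proof of Theorem A that I know is the original one. It builds on the scalar theorem of Mengesha, Schikorra and Yeepo [MSY] and has four stages:

1. Compare $E_A$ with an auxiliary system built from Riesz transforms and the weight $A(x,x)$.
2. Show that the difference has lower order. This takes two commutator estimates, one of which rests on [MSY, Theorem 3.1].
3. Develop an interior regularity theory for the auxiliary system.
4. Deduce a small gain in differentiability and integrability, then localize and iterate as in [MSY].

Other results for this system treat translation-invariant kernels [MS, MA], or give a small gain of regularity for measurable coefficients [SM].

More is known for scalar equations. Yeepo, Lewkeeratiyutkul, Khomrutai and Schikorra [YLKS] proved that the form with a bounded coefficient is bounded on $H^{t,p}\times H^{2s-t,p'}$. They deduced a global estimate for almost constant coefficients. Fall, Mengesha, Schikorra and Yeepo [FMSY] froze continuous coefficients in the Sobolev–Slobodeckij spaces $W^{t,p}$. Coefficients of small mean oscillation were treated by Nowak [N] in those spaces, and by Li, Wang and Zhou [LWZ] in $H^{s,p}$.

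### What is new

We prove Theorem A without the auxiliary system, its regularity theory, the two commutator estimates, or any iteration in the order of differentiability. The same argument gives the following stronger statement, which to my knowledge is new for the system.

**Theorem B.** *Let $t$ and $\sigma:=2s-t$ lie in $(0,1)$, and let $2\le q<\infty$. There is $\varepsilon=\varepsilon(n,s,t,q)>0$ with the following property. Let $\lambda>0$ and $0<R<\operatorname{dist}(\Omega',\partial\Omega)$, and let $A$ be measurable with $|A|\le1/\lambda$. Suppose that for each $x_0\in\overline{\Omega'}$ there is a number $A_0\ge\lambda$ such that*
$$|A-A_0|\le\varepsilon A_0\quad\text{a.e. on }B_R(x_0)\times B_R(x_0).\tag{3}$$
*Then every solution of (1) has $D^tu\in L^q(\Omega')$, and (2) holds with $C=C(n,s,t,q,\lambda,R,\Omega')$.*

**Theorem B implies Theorem A.** In Theorem A we have $0<\sigma\le s\le t<1$. For $x,y\in B_R(x_0)$, symmetry gives
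$$|A(x,y)-A(x_0,x_0)|\le|A(x,y)-A(x,x_0)|+|A(x_0,x)-A(x_0,x_0)|\le2\Lambda R^\alpha.$$
So (3) holds with $A_0=A(x_0,x_0)$ once $2\Lambda R^\alpha\le\varepsilon\lambda$. ∎

By compactness, Theorem B also applies to any bounded measurable $A$ that is positive and continuous at the points $(x,x)$, $x\in\Omega$.

The main simplification is the proof of the bilinear inequality (5) below. The inequality itself is equivalent to the $L^p$ bound in [YLKS, Theorem 1.1]. There it is obtained from a non-convolution kernel, which is estimated by splitting a double integral into 27 regions. Here it follows from two bounds on one convolution kernel.

Lemma 2 is the analogue for the system of the almost-constant-coefficient result of [YLKS]. Section 5 is the classical method of freezing coefficients, with a product identity also used in [FMSY]. We use no result from any of these papers.

## 2. Standard tools

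Integrability exponents lie in $(1,\infty)$, and $p'=p/(p-1)$. We use $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, so that $D^a$ has symbol $|\xi|^a$. The Bessel potential space $H^{a,p}=H^{a,p}(\mathbb R^n)$ has norm $\|u\|_{a,p}=\|(1-\Delta)^{a/2}u\|_p$, and $H^s=H^{s,2}$. The following facts are classical; see [St, Chapters II, IV, V] and [BL, Chapter 6].

**(T1) Bessel potential spaces.** The dual of $H^{a,p'}$ is $H^{-a,p}$. The space $C_c^\infty$ is dense in each $H^{a,p}$ and in the intersection of any two such spaces. Multiplication by a $C_c^\infty$ function is bounded on $H^{a,p}$. For $a>0$ we have $\|u\|_{a,p}\approx\|u\|_p+\|D^au\|_p$. The Sobolev embedding $H^{a,p}\subset H^{b,r}$ holds when $0\le\frac1p-\frac1r\le\frac{a-b}n$.

**(T2) Mikhlin's theorem.** If $|\partial^\gamma m(\xi)|\le C_\gamma|\xi|^{-|\gamma|}$ for all $\gamma$ and all $\xi\ne0$, then the Fourier multiplier $m$ is bounded on every $H^{a,p}$.

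**(T3) The vector-valued Calderón–Zygmund theorem** ([BCP]; [St, Chapter II, §5]). Suppose that $K\in L^1(\mathbb R^n;\mathbb R^d)$ satisfies
$$|\hat K|\le\kappa,\qquad \int_{|x|>2|y|}|\delta_yK(x)|\,dx\le\kappa\quad(y\neq0),$$
where $|\cdot|$ is the Euclidean norm. Then $\|K*g\|_p\le C(n,p)\,\kappa\,\|g\|_p$. The constant does not depend on $d$.

**(T4) Kernels.** For $0<a<1$, the Riesz kernel $I_a(x)=c\,|x|^{a-n}$ has Fourier transform $|\xi|^{-a}$. For $\psi\in C_c^\infty$ and $y\notin\operatorname{supp}\psi$,
$$D^a\psi(y)=-c'\int\psi(x)\,|x-y|^{-n-a}\,dx.$$

## 3. The bilinear estimate

**Lemma 1.** *Let $a,b\in(0,1)$, $u\in H^{a,p}$ and $\varphi\in H^{b,p'}$. Then*
$$\|\delta_hu\|_p\le C\min\{1,|h|^a\}\,\|u\|_{a,p},\tag{4}$$
$$\iint|\delta_hu(x)|\,|\delta_h\varphi(x)|\,\frac{dx\,dh}{|h|^{n+a+b}}\le C\,\|D^au\|_p\,\|D^b\varphi\|_{p'}.\tag{5}$$

Cauchy–Schwarz over all $h$ does not prove (5) for every $p$. Indeed, for nonzero $\varphi\in C_c^\infty$ the resulting square function decays only like $|x|^{-n/2-b}$, so it need not lie in $L^{p'}$. We apply Cauchy–Schwarz only along each sequence $h=2^jz$, and integrate in $z$ last.

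*Proof.* Working with components, we may assume that $u$ and $\varphi$ are scalar.

Let $k_h=\delta_hI_a$. This function is locally integrable, and $|k_h(x)|\le C|h|\,|x|^{a-n-1}$ for $|x|\ge2|h|$ by the mean value theorem. Since $a<1$, it is integrable, and
$$\|k_h\|_1=C|h|^a,\qquad \int_{|x|>\rho}|k_h|\le C|h|\,\rho^{a-1}\quad(\rho>0).\tag{6}$$
The identity follows by scaling and rotation. The inequality follows from the pointwise bound if $\rho\ge2|h|$, and from the identity otherwise.

Since $\hat k_h(\xi)=(e^{ih\cdot\xi}-1)|\xi|^{-a}$, we have
$$\delta_hu=k_h*D^au,$$
first for $u\in C_c^\infty$ and then by density. Young's inequality and the trivial bound $\|\delta_hu\|_p\le2\|u\|_p$ give (4).

Now put $K_h=|h|^{-a}k_h$ and $\omega(\rho)=\min\{\rho^{1-a},\rho^{-a}\}$. We claim that
$$|\hat K_h(\xi)|\le2\,\omega(|h||\xi|),\qquad \int_{|x|>2|y|}|\delta_yK_h|\le C\,\omega(|h|/|y|).\tag{7}$$
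The first bound is immediate from the formula for $\hat k_h$. The second combines two consequences of (6):
$$\int_{|x|>2|y|}|\delta_yk_h|\le2\int_{|x|>|y|}|k_h|\le C|h|\,|y|^{a-1},\qquad \|\delta_yk_h\|_1=\|\delta_hk_y\|_1\le C|y|^a.$$
The equality holds because $\delta_y$ and $\delta_h$ commute.

The sum $\sum_{j\in\mathbb Z}\omega(2^j\rho)$ consists of two geometric series and is bounded uniformly in $\rho>0$. Hence, by (7) and $|\cdot|_{\ell^2}\le|\cdot|_{\ell^1}$, the kernel $(K_{2^jz})_{|j|\le J}$ satisfies the hypotheses of (T3) uniformly in $J$ and $z\ne0$. Apply (T3) to $g=D^au$ and let $J\to\infty$. This gives
$$\|S_z^au\|_p\le C\|D^au\|_p,\qquad\text{where}\quad S_z^au:=\Big(\sum_{j\in\mathbb Z}\frac{|\delta_{2^jz}u|^2}{|2^jz|^{2a}}\Big)^{1/2},$$
with $C$ independent of $z$. Likewise $\|S_z^b\varphi\|_{p'}\le C\|D^b\varphi\|_{p'}$.

Finally, write $h=2^jz$ with $1\le|z|<2$. The measure $dh/|h|^n$ is dilation invariant, so the left side of (5) equals
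$$\int_{1\le|z|<2}\int_{\mathbb R^n}\sum_j\frac{|\delta_{2^jz}u|}{|2^jz|^a}\,\frac{|\delta_{2^jz}\varphi|}{|2^jz|^b}\,dx\,\frac{dz}{|z|^n}\ \le\ \int_{1\le|z|<2}\|S_z^au\|_p\,\|S_z^b\varphi\|_{p'}\,\frac{dz}{|z|^n}.$$
Here we used Cauchy–Schwarz in $j$ and Hölder's inequality in $x$. This proves (5). ∎

## 4. Almost constant coefficients

From now on $t,\sigma\in(0,1)$ and $t+\sigma=2s$.

**Lemma 2.** *For each $p$ there is $\varepsilon_p=\varepsilon_p(n,s,t)\in(0,1)$ with the following property. Suppose that $\|A-1\|_\infty\le\varepsilon_p$ and that $v\in H^{s,2}$ satisfies*
$$\Big|E_A(v,\varphi)+\int v\cdot\varphi\Big|\le Q\,\|\varphi\|_{\sigma,p'}\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n;\mathbb R^n).$$
*Then $v\in H^{t,p}$ and $\|v\|_{t,p}\le C(n,s,t,p)\,Q$.*

*Proof.* Define $L_A$ by $\langle L_Av,\varphi\rangle=E_A(v,\varphi)$. For any bounded coefficient $A$, inequality (5) shows that
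$$L_A:H^{s,2}\to H^{-s,2}\quad\text{and}\quad L_A:H^{t,p}\to H^{-\sigma,p}\quad\text{have norm at most }C\|A\|_\infty.\tag{8}$$

By Plancherel's theorem, $L_1$ is the Fourier multiplier with matrix symbol
$$M(\xi)=\int|e^{ih\cdot\xi}-1|^2\,\theta\otimes\theta\,\frac{dh}{|h|^{n+2s}}.$$
This matrix is symmetric, positive definite for $\xi\ne0$, and homogeneous of degree $2s$. It satisfies $M(O\xi)=OM(\xi)O^T$ for every orthogonal $O$. In particular it commutes with all orthogonal maps fixing $\xi$, so it acts as a scalar on each of $\mathbb R\xi$ and $\xi^\perp$. With $P=\xi\otimes\xi/|\xi|^2$, there are therefore constants $\mu_1,\mu_2>0$ such that
$$(I+M(\xi))^{-1}=\frac{P}{1+\mu_1|\xi|^{2s}}+\frac{I-P}{1+\mu_2|\xi|^{2s}}.$$
The second term is absent if $n=1$.

After multiplication by $(1+|\xi|^2)^s$, this symbol satisfies the hypothesis of (T2). Thus $G=(I+L_1)^{-1}$ is bounded from $H^{-s,2}$ to $H^{s,2}$ and from $H^{-\sigma,p}$ to $H^{t,p}$. The two extensions of $G$ agree on the intersection by density. The two operators in (8) also agree on the intersection, since they are given by the same absolutely convergent integral.

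Let $T=GL_{1-A}$. By (8), we can choose $\varepsilon_p$ so that $T$ has norm at most $1/2$ on both $H^{s,2}$ and $H^{t,p}$.

The distribution $g=v+L_Av$ lies in $H^{-s,2}$. By hypothesis it also lies in $H^{-\sigma,p}$, with norm at most $CQ$. From $(I+L_1)v=g+L_{1-A}v$ we get $v=Gg+Tv$, and hence
$$v=\sum_{j\ge0}T^jGg\qquad\text{in }H^{s,2}.$$
The same series converges in $H^{t,p}$, where its sum has norm at most $2\|Gg\|_{t,p}\le CQ$. ∎

## 5. Proof of Theorem B

### Exponents

Since $t,\sigma<1$, both $t$ and $\sigma$ exceed $2s-1$. So we can fix $\beta$ with
$$\max\{0,2s-1\}<\beta<\min\{t,\sigma\}.$$
Note that $\beta<s$. Fix $2=p_1\le\dots\le p_m=q$ with $\frac1{p_k}-\frac1{p_{k+1}}\le\frac{t-\beta}n$. Then
$$H^{s,2}\subset H^{\beta,p_1},\qquad H^{t,p_k}\subset H^{\beta,p_{k+1}}\quad(1\le k<m).\tag{9}$$
Let $\varepsilon=\min_k\varepsilon_{p_k}$. It depends only on $n,s,t,q$.

### Freezing the coefficient

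Fix $x_0\in\overline{\Omega'}$ and write $B_r=B_r(x_0)$. Dividing (1) by $A_0$, we may assume that $A_0=1$ and $|A|\le\lambda^{-2}$. This multiplies $f_1,f_2$ by at most $1/\lambda$. Define
$$\tilde A=A\ \text{ on }B_R\times B_R,\qquad \tilde A=1\ \text{ elsewhere}.$$
By (3), $\|\tilde A-1\|_\infty\le\varepsilon$.

Fix $\chi\in C_c^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}(0)$. For $0\le k\le m$ put
$$r_k=4^{-k}R,\qquad \eta_k(x)=\chi\big((x-x_0)/r_k\big).$$
Until the final covering, constants depend only on $n,s,t,q,\lambda,R$.

We need two tail bounds. For $g\in L^2$ and $a,r>0$, Cauchy–Schwarz gives
$$\int_{|y-x|\ge r}\frac{|g(y)|}{|x-y|^{n+a}}\,dy\le C_{a,r}\|g\|_2.\tag{10}$$
By (T4) and Fubini's theorem it follows that, for $0<a<1$ and $\psi\in C_c^\infty(B_r)$,
$$\int_{\mathbb R^n\setminus B_{2r}}|g|\,|D^a\psi|\le C_{a,r}\|g\|_2\|\psi\|_1.\tag{11}$$

### The local step

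**Claim.** *If $1\le k\le m$ and $\eta_{k-1}u\in H^{\beta,p_k}$, then $\eta_ku\in H^{t,p_k}$ and*
$$\|\eta_ku\|_{t,p_k}\le C\big(\|\eta_{k-1}u\|_{\beta,p_k}+N\big).\tag{12}$$

Write $p=p_k$, $r=r_k$, $\eta=\eta_k$ and $w=\eta_{k-1}u$. Then $|w|\le|u|$ everywhere and $w=u$ on $B_{2r}\subset B_R$. In particular $\eta u=\eta w\in H^{s,2}$.

Given $\varphi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, set $\psi=\eta\varphi\in C_c^\infty(B_r)$ and split
$$E_{\tilde A}(\eta u,\varphi)=\underbrace{E_{\tilde A}(\eta w,\varphi)-E_{\tilde A}(w,\eta\varphi)}_{J_1}+\underbrace{E_{\tilde A}(w,\psi)-E_A(u,\psi)}_{J_2}+\underbrace{E_A(u,\psi)}_{J_3}.$$
All the integrals converge absolutely, because all the arguments lie in $H^{s,2}$.

*The term $J_1$.* For fixed $h$, put $W=\theta\cdot w$ and $\Phi=\theta\cdot\varphi$. The product rule $\delta_h(\eta W)=\eta(\cdot+h)\,\delta_hW+W\delta_h\eta$ gives
$$\delta_h(\eta W)\,\delta_h\Phi-\delta_hW\,\delta_h(\eta\Phi)=\delta_h\eta\,\big(W\,\delta_h\Phi-\Phi\,\delta_hW\big).$$
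Use $|\delta_h\eta|\le C\min\{1,|h|\}$, Hölder's inequality in $x$, and (4) with $a=\beta$. We obtain
$$|J_1|\le C\|w\|_{\beta,p}\|\varphi\|_{\beta,p'}\int\frac{\min\{1,|h|^{1+\beta}\}}{|h|^{n+2s}}\,dh\le C\|w\|_{\beta,p}\|\varphi\|_{\sigma,p'},$$
since $1+\beta>2s$ and $\beta<\sigma$.

*The term $J_2$.* Use the variables $x$ and $y=x+h$. The two integrands coincide when both points lie in $B_{2r}$. They both vanish when neither point lies in $B_r$. In the remaining case one point lies in $B_r$ and the other outside $B_{2r}$. Hence, by (10),
$$|J_2|\le C\int_{B_r}|\psi(x)|\int_{|y-x|\ge r}\frac{|w(x)|+|u(y)|}{|x-y|^{n+2s}}\,dy\,dx\le C\big(\|w\|_p+\|u\|_2\big)\|\varphi\|_{p'}.$$

*The term $J_3$.* Use equation (1), split the integral of $f_1\cdot D^\sigma\psi$ at $\partial B_{2r}$, and apply (11) to the outer part. Since $p\le q$ and $B_{2r}\subset\Omega$,
$$|J_3|\le\|f_1\|_{L^p(B_{2r})}\|D^\sigma\psi\|_{p'}+C\|f_1\|_2\|\psi\|_1+\|f_2\|_{L^p(B_r)}\|\psi\|_{p'}\le CN\|\varphi\|_{\sigma,p'}.$$

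We also have $|\int\eta u\cdot\varphi|\le\|w\|_p\|\varphi\|_{p'}$. So Lemma 2 applies to the coefficient $\tilde A$ and to $v=\eta u$, with $Q=C(\|w\|_{\beta,p}+N)$. This proves the claim.

### Conclusion

The first embedding in (9) gives $\|\eta_0u\|_{\beta,p_1}\le CN$. Alternating (12) with the second embedding in (9), we reach
$$\|\eta_mu\|_{t,q}\le CN$$
after $m$ steps.

Let $\rho=r_m/4$, so that $\eta_m=1$ on $B_{2\rho}$. For $\psi\in C_c^\infty(B_\rho;\mathbb R^n)$, estimate (11) gives
$$\Big|\int u\cdot D^t\psi\Big|\le\Big|\int D^t(\eta_mu)\cdot\psi\Big|+\int_{\mathbb R^n\setminus B_{2\rho}}|u|\,|D^t\psi|\le CN\|\psi\|_{q'}.$$
Thus the distribution $D^tu$ belongs to $L^q(B_\rho(x_0))$, with norm at most $CN$. Neither $\rho$ nor $C$ depends on $x_0$. Covering $\overline{\Omega'}$ by finitely many such balls gives (2). This proves Theorem B, and with it Theorem A. ∎

## References

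Theorem numbers in research papers refer to the arXiv versions.

[BCP] A. Benedek, A. P. Calderón, R. Panzone, *Convolution operators on Banach space valued functions*, Proc. Nat. Acad. Sci. USA 48 (1962), 356–365.

[BL] J. Bergh, J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.

[FMSY] M. M. Fall, T. Mengesha, A. Schikorra, S. Yeepo, *Calderón–Zygmund theory for non-convolution type nonlocal equations with continuous coefficient*, Partial Differ. Equ. Appl. 3 (2022), Paper No. 24; arXiv:2109.04879.

[LWZ] Z. Li, L. Wang, C. Zhou, *$H^{s,p}$ estimates for weak solutions of fractional nonlocal equations in divergence form*, arXiv:2611.07606.

[MA] T. Mengesha, M. Abbate, *A note on the $L^p$-solvability of a strongly-coupled nonlocal system of equations*, arXiv:2511.20772.

[MS] T. Mengesha, J. M. Scott, *The solvability of a strongly-coupled nonlocal system of equations*, arXiv:1906.10287.

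[MSSY] T. Mengesha, A. Schikorra, A. Seesanea, S. Yeepo, *Calderón–Zygmund theory for strongly coupled linear system of nonlocal equations with Hölder-regular coefficient*, Adv. Calc. Var., doi:10.1515/acv-2024-0005; arXiv:2401.01886.

[MSY] T. Mengesha, A. Schikorra, S. Yeepo, *Calderon–Zygmund type estimates for nonlocal PDE with Hölder continuous kernel*, Adv. Math. 383 (2021), 107692; arXiv:2001.11944.

[N] S. Nowak, *Regularity theory for nonlocal equations with VMO coefficients*, Ann. Inst. H. Poincaré Anal. Non Linéaire 40 (2023), 61–132; and *Improved Sobolev regularity for linear nonlocal equations with VMO coefficients*, arXiv:2108.02856.

[SM] J. Scott, T. Mengesha, *A potential space estimate for solutions of systems of nonlocal equations in peridynamics*, arXiv:1808.02137.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

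[YLKS] S. Yeepo, W. Lewkeeratiyutkul, S. Khomrutai, A. Schikorra, *On the Calderon–Zygmund property of Riesz-transform type operators arising in nonlocal equations*, arXiv:2007.04173.
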